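\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cob}{3\mathrm{Cob}}
\newcommand{\NTan}{\mathrm{NTan}}
\newcommand{\mods}[1]{#1\text{-}\mathrm{mod}}
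\newcommand{\uD}{\underline{\Delta}}
\newcommand{\uS}{\underline{S}}
\newcommand{\act}[1]{\langle #1\rangle}

\begin{document}

\title[Classification of Decorated Hennings TQFTs]{Classification of Hennings TQFTs for Cobordisms Decorated With Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any group, and let $H$ be a factorizable ribbon Hopf algebra over an algebraically closed field. We classify the extensions of the Kerler--Lyubashenko TQFT of $H$ to connected framed cobordisms decorated with principal $G$-bundles, under a natural normalization of the action of $H$. Every extension determines a $G$-graded ribbon Hopf algebra $A$ with neutral component $H$. A given $A$ occurs if and only if a class in $H^4(G;\Bbbk^\times)$ vanishes, and the corresponding TQFTs then form a torsor over $H^3(G;\Bbbk^\times)$. This class can be non-trivial, but it always vanishes when $G$ is a divisible abelian group, such as $\C/2\Z$. The Hopf $G$-bialgebras of De Renzi--Martel--Wang are thus replaced by a necessary and sufficient condition, which is strictly weaker.
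\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Quantum topology turns algebraic structures into invariants of manifolds, and assembles these invariants into TQFTs. When manifolds carry decorations, such as cohomology classes, the usual strategy is to enrich the algebraic input until a known construction goes through. This leaves two questions open: how much of the enriched input is needed, and which decorated theories are missed. We answer both for TQFTs of Hennings type.

Throughout, $\Bbbk$ is an algebraically closed field. A factorizable ribbon Hopf algebra $H$ induces the Kerler--Lyubashenko TQFT $J_H : \Cob \to \mods{H}$ on connected framed cobordisms \cite{He96,KL01}. De Renzi, Martel, and Wang \cite[Theorem~1.1]{DMW24} proved that, for an abelian group $G$, a factorizable ribbon Hopf $G$-bialgebra $\bbH$ induces a braided monoidal functor $J_\bbH : \Cob^G \to \mods{\bbH_0^\oplus}$ on cobordisms decorated with cohomology classes. Here $\bbH$ is a family of vector spaces $\bbH_\alpha^\beta$ indexed by $G \times G$, with families of R-matrices, ribbon elements, and integrals, and its definition involves division by $2$ in $G$.

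We allow $G$ to be any group, and we keep only the row $\bbH_0^\oplus = \bigoplus_\beta \bbH_0^\beta$. Our input is a \textit{factorizable ribbon Hopf $G$-algebra}: a ribbon Hopf algebra $A = \bigoplus_{\beta \in G} A^\beta$ whose neutral component $H$ carries the ribbon structure and is factorizable (Section~\ref{S:algebra}). Hennings' algorithm for $A$ assigns linear maps to certain surgery presentations. An \textit{$A$-TQFT} is a braided monoidal functor on $\Cob^G$ that agrees with this algorithm and is \textit{inner}, meaning that the action of $H$ on each state space is the one induced by the adjoint action cobordism. State spaces are allowed a parity, which we record by writing $\mods{H}^\pm$ for the target. Precise definitions are in Section~\ref{S:construction}.

\begin{theorem}\label{T:main}
Let $G$ be a group, and let $H$ be a factorizable ribbon Hopf algebra. Every factorizable ribbon Hopf $G$-algebra $A$ with neutral component $H$ determines a class $o_A \in H^4(G;\Bbbk^\times)$, and the following hold.
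\begin{enumerate}[label=\textup{(\roman*)}]
\item An $A$-TQFT $F : \Cob^G \to \mods{H}^\pm$ exists if and only if $o_A = 1$.
\item In this case, equivalence classes of $A$-TQFTs form a torsor over $H^3(G;\Bbbk^\times)$. For each of them, state spaces in genus $g$ have dimension $(\dim H)^g$, and their parity is given by a homomorphism $H_2(G) \to \{\pm 1\}$. If $G$ is abelian, they lift to $\mods{A}^\pm$.
\item Conversely, let $F : \Cob^G \to \mods{H}^\pm$ be an inner braided monoidal functor that extends $J_H$ and has non-zero state spaces. Then $F$ is an $A$-TQFT for a unique $A$.
\end{enumerate}
\end{theorem}

For the coefficient groups used with quantum groups, no condition remains.

\begin{theorem}\label{T:divisible}
If $G$ is a divisible abelian group, such as $\C/2\Z$ or a torus, then every factorizable ribbon Hopf $G$-algebra $A$ admits an $A$-TQFT
\[
F : \Cob^G \to \mods{A}.
\]
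\end{theorem}

\subsection{State of the art}

Semisimple TQFTs for manifolds with $G$-bundles were built by Turaev from modular $G$-crossed categories \cite{Tu10}. Etingof, Nikshych, and Ostrik \cite{ENO10} showed that an action of a finite group on a braided fusion category comes from a crossed extension exactly when a class in $H^4$ vanishes, and that extensions then form a torsor over $H^3$. Their result is the model for the shape of Theorem~\ref{T:main}. The interpretation of such a class as a $4$-dimensional anomaly is developed in \cite{BB20,YZ22,VD23}. In particular, Ye and Zou compute anomalies of unitary theories from Kirby diagrams. In the converse direction, Schweigert and Woike \cite{SW18} extract a crossed category from a theory for a finite group that is assumed to extend to circles.

In the non-semisimple setting, the closest result is \cite{DMW24}. Kinnear \cite{Ki24} constructed an invertible $4$-dimensional theory over character stacks, and Costantino, Geer, Ha\"ioun, and Patureau-Mirand \cite{CGHP26} constructed decorated theories of Turaev--Viro type. Gainutdinov, Runkel, and Wang \cite{GRW26} develop crossed categories with a view to non-semisimple theories for non-abelian groups. To our knowledge, neither an exact existence criterion nor a classification was available for decorated Kerler--Lyubashenko TQFTs.

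\subsection{Main results}

The functor $J_\bbH$ is an $A$-TQFT for $A = \bbH_0^\oplus$. Hence it depends on the other rows of $\bbH$ only through a Dijkgraaf--Witten class \cite{DW90}, see Corollary~\ref{C:DMW}. Already for $G = \Z/3\Z$, some $A$-TQFTs come from no Hopf $G$-bialgebra (Proposition~\ref{P:new}). One might hope that Theorem~\ref{T:divisible} holds for all groups. This is false for $G = (\Z/3\Z)^4$ (Proposition~\ref{P:anomalous}), but it is true up to scalars (Corollary~\ref{C:projective}). For torus actions, we also show that the Torelli group representations depend polynomially on the cohomology class (Corollary~\ref{C:torus}). Such a dependence is needed for the continuity argument proposed in \cite[Section~1.2]{DMW24}.

The proof uses no crossed category. The algebra $A$ only sees surfaces that bound decorated handlebodies, and cobordisms that are null-homologous in $BG$. We recover the rest by dividing by mirror images. The class $o_A$ comes from the Kirby calculus of Fenn and Rourke \cite{FR79}, in the form due to Habiro and Widmer \cite{HW13,HW14}. State spaces arise as simple modules over matrix algebras, an idea familiar from combinatorial quantization \cite{AS96,Fa20}. The converse inverts Majid's transmutation \cite{Ma95}, using Habiro's generators for bottom tangles \cite{Ha06}. We do not treat modular categories without a fiber functor, and we do not compare $o_A$ with the obstruction of \cite{ENO10}.

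\subsection{Structure of the paper}

Section~\ref{S:cobordisms} collects the topological facts we need. Section~\ref{S:algebra} introduces Hopf group-algebras and defines $o_A$. Theorem~\ref{T:main} is proved in Section~\ref{S:construction}. Section~\ref{S:examples} contains the proof of Theorem~\ref{T:divisible} and the examples.

\section{Decorated connected framed cobordisms}\label{S:cobordisms}

We use the skeletal version of the category $\Cob$, with the conventions of \cite[Section~2]{DMW24}, see also \cite{Ke03}. Its objects are the surfaces $\varSigma_g$ with one boundary component. The surface $\varSigma_g$ is the bottom face of a handlebody $M_g \subset \R^3$, which is a cube with $g$ handles attached below, with meridians $a_i$ and longitudes $b_i$. Morphisms are connected oriented cobordisms equipped with an integer, the signature defect. Boundary connected sum, denoted $\otimes$, makes $\Cob$ strict braided monoidal, with unit $\one$ and braiding $c$. The boundary Dehn twists $\theta$ satisfy
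\begin{equation}\label{E:twist}
\theta_{X \otimes Y} = (\theta_X \otimes \theta_Y) \circ c_{Y,X} \circ c_{X,Y}.
\end{equation}

Fix a group $G$. A \textit{decoration} of a surface is a principal $G$-bundle trivialized over its boundary. A decoration of a cobordism is a principal $G$-bundle trivialized over its vertical boundary $S^1 \times [0,1]$. Equivalently, a decoration is a homomorphism $\pi_1 \to G$ that kills the boundary circle. Holonomies are composed from right to left. Decorations have no automorphisms, so they glue uniquely, and we obtain a strict braided monoidal category $\Cob^G$ containing $\Cob$. For abelian $G$, it is equivalent to the category considered in \cite{DMW24}.

Recall that $\Omega_n^{\mathrm{SO}}(BG) \to H_n(G)$ is bijective for $n \leqslant 3$, and surjective for $n = 4$. Thus every object has a class in $H_2(G)$, every class occurs, and two objects are joined by a morphism if and only if their classes agree. An object is a sequence of holonomies along $a_1,b_1,\ldots,a_g,b_g$ satisfying the boundary relation. Hence objects form a free monoid on the indecomposable ones, which we call \textit{letters}.

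Let $T_\beta$ be the letter of genus one with holonomies $1$ along $a_1$ and $\beta$ along $b_1$, and set $T = T_1$. We call $Z = T_{\beta_1} \otimes \ldots \otimes T_{\beta_g}$ a \textit{standard} object, with \textit{labels} $\beta_i$, and we denote by $\calS$ the full subcategory of standard objects. The decoration of $Z$ extends over $M_g$. This gives a decorated handlebody $M_Z$, and a morphism $\varepsilon_Z : Z \to \one$.

Capping off a morphism $f : Z \to Z'$ of $\calS$ with $M_Z$ and $M_{Z'}$ gives a closed decorated $3$-manifold $\hat f$. Its class is the \textit{degree} $\deg f \in H_3(G)$. Degrees add under tensor product. They also add under composition, because the two intermediate handlebodies have opposite orientations.

\begin{lemma}\label{L:surfaces}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every object $X$ has a dual $X^*$, and $X \otimes X^*$ is isomorphic to a standard object. Moreover, $T_\beta^* \cong T_\beta$.
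\item If there is a morphism $X \to Y$, then $X \otimes Z \cong Y \otimes Z'$ for some standard objects $Z$ and $Z'$.
\item Every element of $H_3(G)$ is the degree of an isomorphism of $\calS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The dual is the mirror image. Evaluation and coevaluation are given by the cylinder $\varSigma_g \times [0,1]$, with suitable signature defects. This cylinder is diffeomorphic to $M_{2g}$, where meridians bound discs and thus have trivial holonomy. The mirror image of $T_\beta$ is $T_{\beta^{\pm 1}}$, and a half rotation identifies $T_{\beta^{-1}}$ with $T_\beta$.

(b) Decompose the cobordism into $1$-handles followed by $2$-handles. The middle surface is obtained from both $X$ and $Y$ by adding tubes whose meridians bound discs. This is the stabilization argument of \cite{Li85}.

(c) Take the gluing map of a Heegaard splitting of a closed decorated $3$-manifold representing the class.
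\end{proof}

\subsection{Null top tangles}\label{S:tangles}

A \textit{top tangle} in $M_g$ is a framed tangle made of closed components and of $g'$ arcs, the $j$th of which runs from the $2j$th to the $(2j-1)$th marked point of the top face. Top tangles are composed by cabling, and we consider them up to isotopy only. Drilling the arcs and performing surgery on the closed sublink $L$ defines a full strict braided monoidal functor to $\Cob$. The signature defect is the signature $\sigma(L)$ of the linking matrix of $L$ in $\R^3$, see \cite[Section~2.2]{DMW24}.

A top tangle in $M_Z$ is \textit{null} if its closed components have trivial holonomy. We view it as a morphism $Z \to Z'$, where the labels of $Z'$ are the holonomies of its arcs. Null tangles form a category $\NTan^G$, and surgery gives a strict braided monoidal functor
\[
\chi : \NTan^G \to \calS \subset \Cob^G.
\]
Its values have degree $0$, because the decoration extends over the trace of the surgery. We often omit $\chi$ from the notation. The tangles of \cite[Figure~1]{DMW24} give null tangles
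\begin{gather*}
\mu : T_\beta \otimes T_\gamma \to T_{\beta\gamma}, \qquad \eta : \one \to T, \qquad \uD : T_\beta \to T_\beta \otimes T_\beta, \\
\varepsilon : T_\beta \to \one, \qquad \uS : T_\beta \to T_{\beta^{-1}},
\end{gather*}
which satisfy the axioms of a braided Hopf algebra up to isotopy. We also use the core $\lambda : T \to \one$ of the solid torus, and the arc with a positive kink $\nu : \one \to T$.

Let $\ad_g$ be the tangle in $M_{1+g}$ obtained from the identity of $M_g$ by leading its $2g$ ends in parallel, without crossings, through the extra handle on the left. This is the braided adjoint action, compare with \cite{BBDP23}. Its cobordism is obtained by gluing a piece $C$, which contains the extra handle and does not depend on $g$, to the vertical boundary of $\varSigma_g \times [0,1]$. Decorating $C$ trivially, we get
\[
\ad_X : T \otimes X \to X
\]
for every object $X$ of $\Cob^G$. If $G$ is abelian, we get in the same way $\ad_X^\gamma : T_\gamma \otimes X \to X$ for every $\gamma \in G$.

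In any braided category, for $f : Z \otimes X \to X$ and $f' : Z' \otimes Y \to Y$, we set
\[
f \boxtimes f' = (f \otimes f') \circ (\id_Z \otimes c_{Z',X} \otimes \id_Y) : Z \otimes Z' \otimes X \otimes Y \to X \otimes Y.
\]
This operation is associative.

\begin{lemma}\label{L:ad}
The morphism $\ad_X$ is an action of the algebra $T$, it is natural in $X$, and
\begin{gather}
\ad_{X \otimes Y} = (\ad_X \boxtimes \ad_Y) \circ (\uD \otimes \id), \qquad \ad_X \circ (\nu \otimes \id) = \theta_X, \label{E:ad} \\
\mu = \mu \circ (\ad_{T_\beta} \otimes \id) \circ (\id \otimes c) \circ (\uD \otimes \id) \quad \text{on } T \otimes T_\beta. \label{E:ad-mu}
\end{gather}
If $G$ is abelian, the morphisms $\ad_X^\gamma$ form a natural action of the family $(T_\gamma)_{\gamma \in G}$, and satisfy the first identity in \eqref{E:ad}.
\end{lemma}

\begin{proof}
For top tangles, these statements are isotopies. Naturality, for instance, amounts to sliding a whole tangle through the extra handle. By fullness, they hold in $\Cob$, signature defects included. It remains to compare decorations. For a cobordism $M$, both sides of the naturality identity are $C \cup M$, with the same decoration. In the other identities, the fundamental group is generated by the source, which therefore determines the decoration.
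\end{proof}

\subsection{Surgery presentations}

For a null link $L \subset M_Z$, let $W_L$ be $M_Z \times [0,1]$ with $2$-handles attached along $L$. It is naturally decorated. A \textit{comparison} $(L,L',h)$ consists of two null links in $M_Z$, and of a diffeomorphism $h$ between the surgered manifolds that fixes the boundary and preserves decorations. Its \textit{class} is the class of the closed manifold $W_L \cup_h (-W_{L'})$ in $H_4(G)$. Classes add under tensor product, and change sign when $L$ and $L'$ are exchanged.

By \textit{null Kirby moves} we mean isotopies, handle slides, and the addition or removal of either an isolated $\pm 1$-framed unknot, or a null knot together with a $0$-framed meridian. We use the following result of Habiro and Widmer \cite[Theorem~3.3]{HW14}, which is deduced from \cite[Theorem~2.2]{HW13}.

\begin{theorem}[Habiro--Widmer]\label{T:HW}
Suppose that $G$ is finitely presented and generated by the labels of $Z$. If a comparison $(L,L',h)$ in $M_Z$ has class $0$, then $L$ and $L'$ are related by null Kirby moves.
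\end{theorem}

Parts (a) and (b) of the next statement adapt results of \cite{CGO01} and \cite{HW14}.

\begin{proposition}\label{P:surgery}
Let $G$ be any group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f$ is a morphism of $\calS$ of degree $0$, then $f \otimes \varepsilon_Y$ is in the image of $\chi$ for some standard $Y$.
\item Every element of $H_4(G)$ is the class of a comparison $(L,\varnothing,h)$.
\item If a comparison $(L,L',h)$ in $M_Z$ has class $0$, then $L$ and $L'$ are related by null Kirby moves in $M_{Z \otimes Y}$ for some standard $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $G$ is a filtered colimit of finitely presented groups, and homology commutes with filtered colimits. So, in each case, we can assume that $G$ is finitely presented. Let $Y$ be a standard object whose labels generate $G$. Then (c) follows from Theorem~\ref{T:HW}.

Consider a connected decorated $4$-dimensional bordism, relative to the boundary, between connected $3$-manifolds whose holonomies are both onto $G$. Decompose it into handles of index $1$, $2$, and $3$. After sliding one of its feet along a loop, each $1$-handle has trivial holonomy. It can then be traded for a $2$-handle, by a surgery that preserves the bordism class over $BG$. The same holds for $3$-handles, working from the other end. The bordism thus becomes the trace of a surgery on a null link.

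For (a), let $f : Z \to Z'$, and choose a null tangle $P : Z \otimes Y \to Z'$ without closed components. Since $\chi(P)$ and $f \otimes \varepsilon_Y$ have degree $0$, they are bordant relative to the boundary. By the previous paragraph, adding a null link to $P$ gives $f \otimes \varepsilon_Y$, up to a signature defect that we correct with $\pm 1$-framed unknots. For (b), apply the previous paragraph to the connected sum of $M_Y \times [0,1]$ with a closed decorated $4$-manifold representing the class.
\end{proof}

\section{Hopf group-algebras}\label{S:algebra}

A \textit{factorizable ribbon Hopf $G$-algebra} is a ribbon Hopf algebra $A$ with a decomposition $A = \bigoplus_{\beta \in G} A^\beta$ into non-zero subcoalgebras such that:
\begin{itemize}
\item $A^\beta A^\gamma \subset A^{\beta\gamma}$ and $S(A^\beta) \subset A^{\beta^{-1}}$;
\item the R-matrix $R = R' \otimes R''$ lies in $H \otimes H$ and the ribbon element $v$ lies in $H$, where $H = A^1$;
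\item $H$ is finite-dimensional and factorizable.
\end{itemize}
For example, if $G$ acts on a factorizable ribbon Hopf algebra $H$ by Hopf automorphisms fixing $R$ and $v$, we can take $A = H \rtimes G$. For every homomorphism $\varphi : \varGamma \to G$, there is a pullback $\varphi^* A = \bigoplus_{\gamma \in \varGamma} A^{\varphi(\gamma)}$.

The braiding of $\mods{H}$ is $c(x \otimes y) = R''y \otimes R'x$, and its twist is the action of $v^{-1}$. We write $a \triangleright x = a_{(1)} x S(a_{(2)})$, and we denote by $\mathsf g \in H$ the pivotal element, so that $S^2(a) = \mathsf g a \mathsf g^{-1}$ on $A$.

We recall transmutation \cite{Ma95}. Let $B$ be any algebra containing $H$, equipped with the adjoint action of $H$. Then
\[
\kappa(a \otimes b) = aR'' \otimes (R' \triangleright b), \qquad \kappa^{-1}(a \otimes b) = aS(R'') \otimes (R' \triangleright b)
\]
define an algebra isomorphism $\kappa$ from the braided tensor square of $B$ to the ordinary one. If $V$ and $W$ are $B$-modules with actions $\alpha_V$ and $\alpha_W$, then $x \in B \otimes B$ acts through $\alpha_V \boxtimes \alpha_W$ as $\kappa(x)$ acts in the ordinary sense. The transmuted coproduct is $\uD = \kappa^{-1} \circ \Delta$. In particular, for every $H$-module $V$,
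\begin{equation}\label{E:transmutation}
(\alpha_V \otimes \id)(\id \otimes c)(\uD \otimes \id)(h \otimes x) = h_{(1)} x \otimes h_{(2)}.
\end{equation}

\subsection{Integrals}

Factorizability of $H$ means that $w = (S \otimes \id)(R_{21}R)$ is a non-degenerate copairing. The following facts are classical, see \cite{He96} and \cite[Section~3.2]{DMW24}. There is a form $\lambda$ on $H$ with $h_{(1)} \lambda(h_{(2)}) = \lambda(h) 1$, such that $\Lambda = (\lambda \otimes \id)(w)$ is a two-sided cointegral and $\lambda(\Lambda) = 1$. It satisfies $\lambda(S(h) \mathsf g^{-1}) = \lambda(h \mathsf g^{-1})$, and the scalar $\delta = \lambda(v^{-1})$ is the inverse of $\lambda(v)$. We fix such a form $\lambda$, and we extend it by zero to the other components of $A$.

\begin{lemma}\label{L:integral}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $1 \in A^\beta A^{\beta^{-1}}$ and $\dim A^\beta = \dim H$.
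\item The pairing $\lambda(xy)$ between $A^{\beta^{-1}}$ and $A^\beta$ is non-degenerate.
\item The form $\lambda$ is a left integral on $A$, and it is invariant under the adjoint action of $A$. The form $x \mapsto \lambda(x \mathsf g^{-1})$ is an $S$-invariant trace on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $a \in A^\beta$ with $\varepsilon(a) = 1$, so that $a_{(1)} S(a_{(2)}) = 1$. Then $x = a_{(1)} (S(a_{(2)}) x)$ shows that $A^\beta$ is finitely generated over $H$. The map $A^\beta \otimes H \to A^\beta \otimes A^\beta$ given by $x \otimes h \mapsto x_{(1)} \otimes x_{(2)} h$ is bijective, which gives the dimension.

(b) If $\lambda(A^{\beta^{-1}} y) = 0$, then $\lambda$ vanishes on the left ideal $A^{\beta^{-1}} y$ of $H$. This ideal is zero because $\lambda$ is a Frobenius form, so $y = 0$ by (a).

(c) The integral identity and $S$-invariance are checked in each degree. For $h \in H$ and $a \in A^\beta$, we have
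\[
h (a \triangleright \Lambda) = a_{(1)} \bigl( S(a_{(2)}) h a_{(3)} \bigr) \Lambda S(a_{(4)}) = \varepsilon(h) \, a \triangleright \Lambda,
\]
because the bracketed factor lies in $H$. So the line $\Bbbk \Lambda$ is $A$-stable. The copairing $w$ is $A$-invariant, since $R_{21}R$ commutes with $\Delta(A)$. It identifies $\Bbbk \lambda$ with $\Bbbk \Lambda$, so $\lambda(a \triangleright h) = \rho(a) \lambda(h)$ for some form $\rho$ on $A$. Taking $h = v$, which is central and satisfies $\lambda(v) \neq 0$, gives $\rho = \varepsilon$. Finally,
\[
\lambda(ax) = \lambda\bigl(a_{(1)} \triangleright (x S^2(a_{(2)}))\bigr) = \lambda(x S^2(a)),
\]
which is the trace property.
\end{proof}

\subsection{Hennings' algorithm}

For a standard object $Z$ with labels $\beta_i$, set $J_A(Z) = A^{\beta_1} \otimes \ldots \otimes A^{\beta_g}$, with the adjoint action of $H$. A diagram of a null tangle in $M_Z$ is evaluated on $x_1 \otimes \ldots \otimes x_g$ as follows, see \cite[Section~4]{DMW24} for pictures.
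\begin{itemize}
\item Place the iterated coproduct of $x_i$, as beads, on the strands running through the $i$th handle. Apply $S$ on those running from left to right.
\item Place R-matrices at crossings, and $\mathsf g^{\pm 1}$ at right-oriented extrema.
\item Multiply the beads along each component, and apply $y \mapsto \lambda(y \mathsf g^{-1})$ on closed components.
\end{itemize}

\begin{proposition}\label{P:Hennings}
This algorithm defines a strict braided monoidal functor $J_A : \NTan^G \to \mods{H}$. It sends the Hopf tangles to the structure maps of the transmutation of $A$, the tangles $\lambda$ and $\nu$ to $\lambda$ and $v^{-1}$, and $\ad_Z$ to the adjoint action. For null links, $\tilde J_A(L) = \delta^{-\sigma(L)} J_A(L)$ is invariant under null Kirby moves.
\end{proposition}

\begin{proof}
This is the usual construction \cite{He96,Ha06,DMW24}, applied to the ribbon Hopf algebra $A$ and restricted to homogeneous components. We check that it does not require $A$ to be finite-dimensional. Isotopy invariance, compatibility with cabling, linearity for the adjoint action, and the stated values only use the axioms of a ribbon Hopf algebra. Independence of base points and orientations on closed components uses the $S$-invariant trace of Lemma~\ref{L:integral}(c). Invariance under handle slides uses the integral identity.

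An isolated $\pm 1$-framed unknot contributes $\delta^{\pm 1}$. A $0$-framed meridian of a null knot contributes a bead $\Lambda$ on it. The product $y$ of the other beads on this knot lies in $H$, so $\lambda(\Lambda y \mathsf g^{-1}) = \varepsilon(y)$, which erases the knot. This move preserves the signature.
\end{proof}

Let $Z^\vee$ be obtained from $Z$ by inverting its labels and reversing their order. Nested copies of $\lambda \circ \mu$ form a null link $b_Z : Z^\vee \otimes Z \to \one$. By Lemma~\ref{L:integral}, the pairing $J_A(b_Z)$ is non-degenerate and invariant under the adjoint action. We write $\varepsilon_Z$ also for the non-zero form $J_A(\varepsilon_Z)$.

\subsection{The anomaly}

Since $\Bbbk^\times$ is divisible, we have $H^n(G;\Bbbk^\times) = \Hom(H_n(G),\Bbbk^\times)$.

\begin{proposition}\label{P:anomaly}
There is a unique homomorphism $o_A : H_4(G) \to \Bbbk^\times$ such that
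\[
\tilde J_A(L) = o_A(\xi) \, \tilde J_A(L')
\]
for every comparison $(L,L',h)$ of class $\xi$. It is natural under pullback. It is trivial if and only if $\chi(P) = \chi(P')$ implies $J_A(P) = J_A(P')$ for all null tangles $P$ and $P'$.
\end{proposition}

\begin{proof}
If $\xi = 0$, Propositions~\ref{P:surgery}(c) and~\ref{P:Hennings} give $\tilde J_A(L) \otimes \varepsilon_Y = \tilde J_A(L') \otimes \varepsilon_Y$, so $\tilde J_A(L) = \tilde J_A(L')$.

For general $\xi$, choose a comparison $(L_\xi,\varnothing,h_\xi)$ of class $\xi$ in some $M_Y$. The tensor product of $(L,L',h)$ with the reverse of this comparison has class $0$, so
\[
\tilde J_A(L) \otimes \varepsilon_Y = \tilde J_A(L') \otimes \tilde J_A(L_\xi).
\]
For $(L,L') = (L_\xi,\varnothing)$, this shows that $\tilde J_A(L_\xi) = o_A(\xi) \varepsilon_Y$ for a scalar $o_A(\xi)$. The required formula follows. Applying it to another choice of $L_\xi$ shows that $o_A(\xi)$ is independent of this choice. Tensor products show that $o_A$ is multiplicative, and $o_A(0) = 1$. Naturality is clear.

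Suppose that $o_A = 1$ and $\chi(P) = \chi(P')$, with target $Z$. The links $b_Z \circ (\id \otimes P)$ and $b_Z \circ (\id \otimes P')$ admit a comparison and have the same signature, so they have the same value. By non-degeneracy, $J_A(P) = J_A(P')$. Conversely, we can arrange that $\sigma(L_\xi) = 0$. Then $\chi(L_\xi) = \varepsilon_Y$, while $J_A(L_\xi) = o_A(\xi) \varepsilon_Y$.
\end{proof}

\section{Construction of the TQFT functors}\label{S:construction}

Let $\mods{H}^\pm$ be the category of finite-dimensional $H$-modules equipped with a parity in $\{\pm 1\} \subset \Bbbk$. Morphisms between modules of different parity are zero, parities multiply under tensor product, and the braiding of two odd modules is multiplied by $-1$. We treat this category as strict. Since the objects of $\Cob^G$ form a free monoid, it suffices to consider strict monoidal functors.

A braided monoidal functor $F : \Cob^G \to \mods{H}^\pm$ with $F(T) = H$ is \textit{inner} if $F(\ad_X)$ is the action of $H$ on $F(X)$ for every $X$. It is an \textit{$A$-TQFT} if moreover $F \circ \chi = J_A$, in which case it restricts to $J_H$ on $\Cob$. Two $A$-TQFTs are \textit{equivalent} if they are related by a monoidal natural isomorphism that is the identity on standard objects.

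By Proposition~\ref{P:anomaly}, the existence of an $A$-TQFT forces $o_A = 1$. For the converse, we first extend $J_A$ to $\calS$, and then to $\Cob^G$. Both steps use the following lemma.

\subsection{Extension from degree zero}

\begin{lemma}\label{L:extension}
Let $\calD$ be a small strict braided monoidal category, and let $Q$ be an abelian group. Suppose that morphisms of $\calD$ have a degree in $Q$, which is additive under composition and tensor product and vanishes on braidings. Let $\calD^0$ be the subcategory of morphisms of degree $0$, and let $\Phi : \calD^0 \to \mods{H}^\pm$ be a strict braided monoidal functor. Assume that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item objects joined by a morphism of $\calD$ have images of the same parity;
\item $\Phi(f \otimes f')$ commutes with $H \otimes 1$ whenever $\deg f + \deg f' = 0$;
\item $Q$ is generated by the degrees of those $f$ for which there exists such an $f'$ with $\Phi(f \otimes f') \neq 0$.
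\end{enumerate}
Then the strict braided monoidal extensions of $\Phi$ to $\calD$ form a non-empty torsor over $\Hom(Q,\Bbbk^\times)$, where $\tau$ acts by $F(f) \mapsto \tau(\deg f) F(f)$.
\end{lemma}

\begin{proof}
For $f : X \to Y$, set $N_f = \Hom_H(\Phi X,\Phi Y)$. Let $f_1,\ldots,f_n$ have total degree $0$. By (b), the map $\Phi(f_1 \otimes \ldots \otimes f_n)$ commutes with the diagonal action of $H$ on the first $j$ factors, for every $j$. These actions generate $H^{\otimes n}$, so
\[
\Phi(f_1 \otimes \ldots \otimes f_n) \in N_{f_1} \otimes \ldots \otimes N_{f_n}.
\]
In particular, this map commutes with R-matrices. By naturality of the braiding and by (a), permuting the $f_i$ simply permutes the tensor factors.

Let $P$ be the symmetric algebra on $\bigoplus_f N_f^*$, with $N_f^*$ in degree $\deg f$. By the previous paragraph, pairing a monomial with $\Phi(f_1 \otimes \ldots \otimes f_n)$ gives a well-defined map $P_0 \to \Bbbk$. It is an algebra homomorphism, because $\Phi$ is monoidal. Then $B = P \otimes_{P_0} \Bbbk$ is a commutative $Q$-graded algebra with $B_0 = \Bbbk$. By (c), every $B_q$ contains a unit, and is therefore one-dimensional. Homogeneous units form an abelian extension of $Q$ by $\Bbbk^\times$, which splits because $\Bbbk^\times$ is divisible. Hence $B \cong \Bbbk[Q]$, and algebra homomorphisms $B \to \Bbbk$ form a non-empty torsor over $\Hom(Q,\Bbbk^\times)$.

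Such a homomorphism is the same as a family of elements $F(f) \in N_f$ with
\begin{equation}\label{E:factor}
\Phi(f_1 \otimes \ldots \otimes f_n) = F(f_1) \otimes \ldots \otimes F(f_n)
\end{equation}
for all lists of total degree $0$. Every extension of $\Phi$ is such a family. Conversely, given such a family, there is a list of any prescribed total degree on whose terms $F$ does not vanish. Appending a list of this kind to $f \otimes f'$ and using \eqref{E:factor} gives $F(f \otimes f') = F(f) \otimes F(f')$. If $f$ and $f'$ are composable, we can thus choose $e$ and $e'$ of degrees $-\deg f$ and $-\deg f'$, with $F(e)$ and $F(e')$ non-zero. Applying $\Phi$ to
\[
(f' \circ f) \otimes e \otimes e' = (f' \otimes \id \otimes e') \circ (f \otimes e \otimes \id)
\]
gives $F(f' \circ f) = F(f') \circ F(f)$.
\end{proof}

\subsection{Standard surfaces}

\begin{proposition}\label{P:standard}
If $o_A = 1$, the strict braided monoidal functors $F_1 : \calS \to \mods{H}$ with $F_1 \circ \chi = J_A$ form a non-empty torsor over $H^3(G;\Bbbk^\times)$.
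\end{proposition}

\begin{proof}
By Proposition~\ref{P:anomaly}, $J_A$ descends to a functor $\Phi$ on the image of $\chi$. Let $f : Z \to Z'$ have degree $0$. Call a standard object $Y$ \textit{admissible} if $f \otimes \varepsilon_Y$ is in this image. Then $\varepsilon_Y \otimes f = (f \otimes \varepsilon_Y) \circ c_{Y,Z}$ is in the image too. Admissible objects exist by Proposition~\ref{P:surgery}(a), and any two of them satisfy
\[
\Phi(\varepsilon_Y \otimes f) \otimes \varepsilon_{Y'} = \varepsilon_Y \otimes \Phi(f \otimes \varepsilon_{Y'}).
\]
Hence there is a unique linear map $\Phi(f)$ such that
\[
\Phi(f \otimes \varepsilon_Y) = \Phi(f) \otimes \varepsilon_Y, \qquad \Phi(\varepsilon_Y \otimes f) = \varepsilon_Y \otimes \Phi(f)
\]
for every admissible $Y$. It is an intertwiner, because $\varepsilon_Y$ is a surjective intertwiner. Evaluating on $(f' \circ f) \otimes \varepsilon_Y \otimes \varepsilon_{Y'}$ and on $\varepsilon_Y \otimes f \otimes f' \otimes \varepsilon_{Y'}$ shows that $\Phi$ preserves compositions and tensor products. So $\Phi$ is the unique monoidal extension of $J_A$ to $\calS^0$.

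We apply Lemma~\ref{L:extension} with $Q = H_3(G)$. Condition (a) holds because all parities are even. Condition (b) follows by applying $\Phi$ to
\begin{equation}\label{E:separate}
(f \otimes f') \circ (\ad_Z \otimes \id) = (\ad_{Z'} \otimes \id) \circ (\id_T \otimes f \otimes f').
\end{equation}
For (c), take an isomorphism $u$ from Lemma~\ref{L:surfaces}(c). Then $\Phi(u \otimes u^{-1})$ is invertible.
\end{proof}

\subsection{Arbitrary surfaces}

\begin{proposition}\label{P:all}
Every functor $F_1$ as in Proposition~\ref{P:standard} extends to an $A$-TQFT, uniquely up to equivalence. Its state spaces in genus $g$ have dimension $(\dim H)^g$.
\end{proposition}

\begin{proof}
Let $\bar\calS$ be the full subcategory of objects isomorphic to standard ones. It is equivalent to $\calS$, so $F_1$ extends to a strong braided monoidal functor on it, uniquely up to unique isomorphism.

\textit{Step 1: matrix algebras.} For every object $X$, the algebra $\calE_X = X \otimes X^*$ lies in $\bar\calS$, by Lemma~\ref{L:surfaces}(a). It acts on $X$ by $e_X = \id \otimes \ev$, and every morphism $f : Z \otimes X \to X$ factors as $e_X \circ (f^\sharp \otimes \id)$ for a unique $f^\sharp : Z \to \calE_X$. Set $E_X = F_1(\calE_X)$. This is an $H$-module algebra of dimension $(\dim H)^{2g}$, whose action we denote by $\triangleright$. By Lemma~\ref{L:ad}, the map $m = F_1(\ad_X^\sharp) : H \to E_X$ is an algebra homomorphism.

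Naturality of $\ad$ with respect to $e_X$, together with \eqref{E:ad}, gives
\[
\ad_X \circ (\id \otimes e_X) = e_X \circ (\ad_{\calE_X} \boxtimes \ad_X) \circ (\uD \otimes \id).
\]
Now $F_1(\ad_{\calE_X})$ is the action of $H$, because $\calE_X$ is isomorphic to a standard object. Applying $F_1(-^\sharp)$ and using \eqref{E:transmutation}, we get $m(h) x = (h_{(1)} \triangleright x) m(h_{(2)})$, that is,
\begin{equation}\label{E:inner}
h \triangleright x = m(h_{(1)}) \, x \, m(S(h_{(2)})).
\end{equation}

In a braided category, $X \otimes X^*$ is an Azumaya algebra \cite{VZ98}. Explicitly, multiplying on the left by the first factor, and on the right by the second one after a braiding, defines an isomorphism $\calE_X \otimes \calE_X \to \calE_X \otimes \calE_X^*$. Applying $F_1$, we see that every linear endomorphism of $E_X$ is a sum of maps
\[
x \mapsto a (R'' \triangleright x)(R' \triangleright b).
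\]
By \eqref{E:inner}, these maps preserve every two-sided ideal. So $E_X$ is simple, and hence a matrix algebra.

\textit{Step 2: state spaces.} A \textit{realization} of $X$ is a simple $E_X$-module $V$. It has dimension $(\dim H)^g$, and it is an $H$-module through $m$. By \eqref{E:inner}, the isomorphism $E_X \cong V \otimes V^*$ is $H$-linear. For $Z \in \bar\calS$ and $f : Z \otimes X \to X$, let
\[
\act{f} : F_1(Z) \otimes V \to V
\]
be the action through $F_1(f^\sharp)$. By construction, $\act{\ad_X}$ is the action of $H$, and
\begin{equation}\label{E:rules}
\act{f \circ (e \otimes \id)} = \act{f} \circ (F_1(e) \otimes \id), \qquad \act{f \circ (\id \otimes f')} = \act{f} \circ (\id \otimes \act{f'})
\end{equation}
for all $e : Z' \to Z$ and $f' : Z' \otimes X \to X$ with $Z' \in \bar\calS$. If $X$ is standard, then $F_1(X)$ is a realization, with $\act{f} = F_1(f)$.

In any rigid braided category, $(e_X \boxtimes e_Y)^\sharp$ is an algebra isomorphism from the braided tensor product of $\calE_X$ and $\calE_Y$ to $\calE_{X \otimes Y}$. Let $V$ and $W$ be realizations of $X$ and $Y$. Using this fact in both $\Cob^G$ and $\mods{H}$, we find that $V \otimes W$ is a realization of $X \otimes Y$, in a unique way such that
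\begin{equation}\label{E:box}
\act{f \boxtimes f'} = \act{f} \boxtimes \act{f'}.
\end{equation}
By \eqref{E:ad}, its $H$-module structure is that of the tensor product. This operation on realizations is associative, because $\boxtimes$ is. Choose a realization of each letter, taking $A^\beta$ for $T_\beta$. Tensor products then give a realization $V_X$ of every object $X$, which is $F_1(X)$ when $X$ is standard.

For $e \in \End(X)$, we obtain an intertwiner $\act{e}$ of $V_X$, and this assignment preserves compositions and tensor products. By \eqref{E:ad}, $\act{\theta_X}$ is the action of $v^{-1}$. So \eqref{E:twist} gives
\begin{equation}\label{E:monodromy}
\act{c_{Y,X} \circ c_{X,Y}} = c_{V_Y,V_X} \circ c_{V_X,V_Y}.
\end{equation}

\textit{Step 3: braidings.} We say that a linear isomorphism $U : V_X \to V_Y$ \textit{implements} an isomorphism $u : X \to Y$ if
\[
\act{u \circ f \circ (\id \otimes u^{-1})} = U \circ \act{f} \circ (\id \otimes U^{-1})
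\]
for all $f$. By the Skolem--Noether theorem, $U$ exists and is unique up to a scalar. Taking $f = \ad_X$ shows that it is $H$-linear. This notion is compatible with compositions and, by \eqref{E:box}, with tensor products. An automorphism $e$ is implemented by $\act{e}$.

We claim that $c_{V,W}$ implements $c_{X,Y}$, where $V = V_X$ and $W = V_Y$. Let $U$ implement $c_{X,Y}$. In any braided category,
\[
c_{X,Y} \circ (f \boxtimes \id_Y) = (\id_Y \boxtimes f) \circ (\id \otimes c_{X,Y}).
\]
Taking $f = e_X$, we see that $c_{V,W}^{-1} U$ commutes with $\End(V) \otimes 1$. So $U = c_{V,W} (\id \otimes t)$, where $t$ is necessarily $H$-linear. Similarly, $c_{Y,X}$ is implemented by $U' = c_{W,V}(\id \otimes t')$. Then
\[
U'U = c_{W,V} \, c_{V,W} \, (t' \otimes t)
\]
implements the double braiding. By \eqref{E:monodromy}, $t' \otimes t$ is a scalar. So $t$ is a scalar, and the claim follows.

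In particular, $\act{c_{X,X}} = p(X) c_{V_X,V_X}$ for a scalar $p(X)$, and $p(X)^2 = 1$ by \eqref{E:monodromy}. This scalar only depends on the isomorphism class of $X$, and it is $1$ for standard objects. We give the realization of each letter $X$ the parity $p(X)$.

A braid $b : X \to Y$ between words now has a value $\Psi(b)$ in $\mods{H}^\pm$, which implements it. If $X = Y$, then $\Psi(b) = \act{b}$. Indeed, the ratio of these maps is multiplicative in $b$, and invariant under conjugation by braids. It equals $1$ for the double braiding of two adjacent letters, and for the braiding of two equal adjacent letters. Conjugates of these generate all braids from a word to itself. Taking $b = c_{X,X}$, we also see that $V_X$ has parity $p(X)$ for every word $X$.

\textit{Step 4: existence.} Write $\calK = \Cob^G$. Let $|X|$ be the sum of the letters of $X$ in the free abelian group on letters. For the rest of the proof, we give a morphism $X \to Y$ the degree $|Y| - |X|$, and we let $Q$ be the subgroup generated by these degrees. A morphism of degree $0$ has the form $b \circ e$, with $b$ a braid and $e$ an endomorphism. By Step~3,
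\[
\Psi(b \circ e) = \Psi(b) \circ \act{e}
\]
is a well-defined strict braided monoidal functor $\calK^0 \to \mods{H}^\pm$. It agrees with $F_1$ on $\calK^0 \cap \calS$.

We check the conditions of Lemma~\ref{L:extension}. Condition (a) follows from Lemma~\ref{L:surfaces}(b). For (b), let $\phi$ be a morphism of $\calK^0$. By \eqref{E:rules} and Step~3, a relation $\phi \circ f = f' \circ (\id \otimes \phi)$ implies $\Psi(\phi) \circ \act{f} = \act{f'} \circ (\id \otimes \Psi(\phi))$. We apply this to \eqref{E:separate}, which holds for arbitrary objects. For (c), Lemma~\ref{L:surfaces}(b) shows that $Q$ is generated by the degrees of isomorphisms and of the morphisms $\varepsilon : T_\beta \to \one$. For an isomorphism $u$, the map $\Psi(u \otimes u^{-1})$ is invertible. The transpose $\varepsilon^* : \one \to T_\beta^* \cong T_\beta$ satisfies $\Psi(\varepsilon \otimes \varepsilon^*) = F_1(\varepsilon) \otimes F_1(\varepsilon^*) \neq 0$.

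We obtain an extension $F$ of $\Psi$ to $\calK$. By the same lemma applied to $\calS$, the functors $F|_\calS$ and $F_1$ differ by a character of the free abelian group on the letters $T_\beta$. Extending this character to all letters and rescaling $F$, we can assume that $F|_\calS = F_1$.

It remains to see that $F$ is inner. In any rigid braided category, for $\eta : \one \to T$ and $f : T \otimes X \to X$, the zigzag identity gives
\[
\eta \otimes f = \bigl( (\eta \circ \ev_T) \boxtimes f \bigr) \circ \bigl( (c_{T,T^*} \circ \coev_T) \otimes \id_{T \otimes X} \bigr)
\]
in $\End(T \otimes X)$. By \eqref{E:rules} and \eqref{E:box}, we get $\act{\eta \otimes f} = F_1(\eta) \otimes \act{f}$. The left-hand side is $F(\eta) \otimes F(f)$, so $F(f) = \act{f}$. Now take $f = \ad_X$.

\textit{Step 5: uniqueness.} Let $F'$ be another $A$-TQFT extending $F_1$. Monoidal functors preserve duals, so $F'(X)$ is a realization of $X$, with $\act{f} = F'(f)$. These realizations are compatible with tensor products. Since $F'$ is inner, the action of $H$ through $m$ is the given one. Realizations are unique up to isomorphism, so after an equivalence we can assume that $F'(X) = V_X$ for every letter, and hence for every object. Then $F'$ agrees with $\Psi$ on endomorphisms. Evaluating on $c_{X,X}$ shows that parities agree, so $F'$ extends $\Psi$.

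By Lemma~\ref{L:extension}, $F$ and $F'$ differ by a character of $Q$, which is trivial on the letters $T_\beta$. Extend it to a character $\tau$ of the free abelian group on all letters. The scalars $\tau(|X|)$ define an equivalence between $F$ and $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(i)} and \textup{(ii)}]
Existence, the torsor structure, and the dimension formula follow from Propositions~\ref{P:anomaly}, \ref{P:standard}, and~\ref{P:all}. We saw that parity is multiplicative, and that it is the same for objects joined by a morphism. So it factors through $H_2(G)$.

Let $G$ be abelian. By Lemma~\ref{L:ad}, the maps $F(\ad_X^\gamma)$ make $F(X)$ into an $A$-module, naturally in $X$, and extend the action of $H$. By \eqref{E:ad}, the action on a tensor product is given by $\kappa \circ \uD = \Delta$. So $F$ lifts to $\mods{A}^\pm$.
\end{proof}

\subsection{Reconstruction of the Hopf group-algebra}

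\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(iii)}]
Set $A^\beta = F(T_\beta)$. The images of the Hopf tangles make $A = \bigoplus_\beta A^\beta$ into a braided Hopf algebra, whose neutral component is the transmutation of $H$. Each $A^\beta$ is even, because its counit is non-zero. Applying $F$ to \eqref{E:ad-mu}, and using \eqref{E:transmutation} and the fact that $F$ is inner, we find that $h \in H$ acts on $A$ by $a \mapsto h_{(1)} a S(h_{(2)})$. So $\kappa$ is defined on $A \otimes A$, and
\[
\Delta = \kappa \circ F(\uD)
\]
is an algebra homomorphism that extends the coproduct of $H$.

For $A$-modules $V$ and $W$, the action through $\Delta$ on $V \otimes W$ is $(\alpha_V \boxtimes \alpha_W) \circ (F(\uD) \otimes \id)$. Since $\boxtimes$ is associative and $\uD$ is coassociative and counital, taking regular modules shows that $\Delta$ is coassociative and counital. The map
\[
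b \otimes a \mapsto (b \otimes 1) \Delta(a) = \kappa\bigl((b \otimes 1) F(\uD)(a)\bigr)
\]
is bijective, thanks to the braided antipode. So $A$ is an ordinary Hopf algebra, and its antipode inverts degrees. The element $v$ is central in $A$, because a kink slides along an arc.

Let $\mathsf B \subset \NTan^G$ consist of the tangles without closed components in which every handle is traversed exactly once, from right to left. Apart from the labels, this is Habiro's category of tangles acting on bottom tangles, turned upside down. By \cite[Theorem~1]{Ha06}, it is generated as a monoidal category by $\mu$, by braidings and their inverses, and by tangles with source $\one$. On $\mathsf B$, Hennings' algorithm only uses the algebra $A$ and its Hopf subalgebra $H$. It defines a monoidal functor that agrees with $F$ on these generators, and hence on all of $\mathsf B$.

Now consider a diagram in $M_{T_\beta}$ without closed components, whose handle is traversed by exactly two strands, both from right to left. Up to an isotopy supported in the cube, it has the form $t \circ \uD$ with $t \in \mathsf B$. Inserting a tensor $x \in A \otimes A$ on the two strands of $\uD$ and collecting beads gives $\kappa^{-1}(x)$. So the value of $F$ on our diagram, at $a \in A^\beta$, is obtained by inserting $\Delta(a)$ and collecting beads. Apply this to the two diagrams obtained from $\uD$ by adding a positive crossing at the left or at the right foot of the handle. They are isotopic, so
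\[
R'' a_{(2)} \otimes R' a_{(1)} = a_{(1)} R'' \otimes a_{(2)} R'.
\]
Thus $R$ is an R-matrix for $A$. The remaining ribbon axioms only involve $H$, so $A$ is a factorizable ribbon Hopf $G$-algebra.

The functors $F \circ \chi$ and $J_A$ agree on $\mathsf B$, $\uD$, $\varepsilon$, and $\lambda$. They agree on $\uS$ by uniqueness of antipodes. These morphisms generate $\NTan^G$. Indeed, a closed component is obtained by applying $\lambda$ to an arc with trivial holonomy. A tangle without closed components is obtained by creating the required strands in each handle with $\uD$, $\varepsilon$, and $\uS$, and then composing with an element of $\mathsf B$. Hence $F \circ \chi = J_A$. Finally, this equality forces the product and the coproduct we have defined, so $A$ is unique.
\end{proof}

\begin{remark}
The assumption that state spaces are non-zero only excludes extensions by zero. Since $T_\beta \otimes T_\gamma \cong T_{\beta\gamma} \otimes T_\gamma$ and $T_\beta \cong T_{\beta^{-1}}$, the elements $\beta$ with $F(T_\beta) \neq 0$ form a subgroup. By Lemma~\ref{L:surfaces}(a), $F$ kills every surface whose holonomy is not contained in this subgroup. It then kills every such cobordism, which factors through a Heegaard surface.
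\end{remark}

\subsection{Relation with the De Renzi--Martel--Wang TQFT}

\begin{corollary}\label{C:DMW}
Let $\bbH$ be a factorizable ribbon Hopf $G$-bialgebra with non-zero components, and set $A = \bbH_0^\oplus$. Then $J_\bbH$ is an $A$-TQFT. In particular, $o_A = 1$, and $A$ determines the equivalence class of $J_\bbH$ up to the action of $H^3(G;\Bbbk^\times)$.
\end{corollary}

\begin{proof}
The Hopf algebra $\bbH_0^0$ is factorizable by \cite[Section~3.2]{DMW24}. Null tangles are the labeled tangles of \cite{DMW24} whose components all carry the label $0$, and on these the algorithm defining $J_\bbH$ is $J_A$. On $\ad_X$, it inserts the iterated coproduct of $h$ on the ends of the arcs. This is the definition of the action of $h$ on $J_\bbH(X)$.
\end{proof}

\subsection{Projective functors}

The anomaly disappears if we work up to scalars.

\begin{corollary}\label{C:projective}
Every factorizable ribbon Hopf $G$-algebra $A$ induces a functor $\bar F$ from $\Cob^G$ to the category of $H$-modules and intertwiners up to non-zero scalars, with the following property. For every $\varphi : \varGamma \to G$, the projectivization of any $\varphi^*A$-TQFT is isomorphic to $\bar F \circ \varphi_*$.
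\end{corollary}

\begin{proof}
A \textit{chart} for an object or a morphism consists of a homomorphism $\varphi : \varGamma \to G$, a lift to $\Cob^\varGamma$, and a $\varphi^*A$-TQFT. Every lift factors uniquely through the tautological one, whose group is the fundamental group modulo the boundary circle. This is the fundamental group of a closed surface or of a compact oriented $3$-manifold, so its fourth homology vanishes \cite[Lemma~3.3]{HW13}. Hence charts exist.

Pull two charts back to the tautological group. By Theorem~\ref{T:main}(ii), they differ by a character and by an equivalence. On each cobordism, a character only contributes a scalar: its action is the tensor product with the corresponding one-dimensional TQFT for $H = \Bbbk$. For a surface $X$, the character is trivial, since the third homology of the tautological group vanishes. The equivalence then intertwines two simple $E_X$-modules, so it is unique up to a scalar. Thus state spaces and linear maps are independent of charts, up to scalars. A chart for a composition restricts to charts for both factors, which gives functoriality.
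\end{proof}

\section{Divisible groups and examples}\label{S:examples}

\subsection{Vanishing of the anomaly}

In this subsection, $G$ is abelian and written additively, and $\times$ denotes the Pontryagin product.

\begin{lemma}\label{L:slide}
Let $f : Z \to \one$ and $f' : Z' \to \one$ be morphisms of $\calS$, and let $L$ be a null link with $\chi(L) = f \otimes f'$. Then, for $a \in A^\gamma$,
\[
J_A(L)\bigl((a \triangleright x) \otimes y\bigr) = o_A(\gamma \times \deg f)^{\pm 1} \, \varepsilon(a) \, J_A(L)(x \otimes y),
\]
where the sign only depends on orientation conventions.
\end{lemma}

\begin{proof}
Consider the links $L_0 = \varepsilon_{T_\gamma} \otimes L$ and $L_1 = L \circ (\ad_Z^\gamma \otimes \id)$ in $M_{T_\gamma} \natural M_Z \natural M_{Z'}$. They have the same linking matrix. Moreover, $L_1 = \psi(L_0)$, where the diffeomorphism $\psi$ slides the summand $M_Z$ once around the first handle. Surgery on $L_0$ gives the boundary connected sum of $M_{T_\gamma}$ with the manifolds underlying $f$ and $f'$. Sliding the summand of $f$ along the same loop gives a diffeomorphism $\psi'$ of this manifold, which agrees with $\psi$ on the boundary. Both slides act trivially on first homology, so $\psi \circ \psi'^{-1}$ defines a comparison between $L_0$ and $L_1$.

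Its closed $4$-manifold is the double of $W_{L_0}$, twisted by the diffeomorphism of
\[
\partial W_{L_0} = (S^1 \times S^2) \,\#\, \hat f \,\#\, \hat f'
\]
that slides $\hat f$ around $S^1$. A twisted double is bordant over $BG$ to the mapping torus of the gluing map. This mapping torus is the fiberwise connected sum of two products. The first is $S^1 \times ((S^1 \times S^2) \,\#\, \hat f')$, with trivial holonomy along the first factor, and has class $0$. The second is $S^1 \times \hat f$, with holonomy $\pm\gamma$ along the first factor. So the comparison has class $\pm \gamma \times \deg f$, and we conclude by Proposition~\ref{P:anomaly}.
\end{proof}

\begin{lemma}\label{L:torus}
For every factorizable ribbon Hopf $\Z^4$-algebra $A$, the value of $o_A$ on a generator of $H_4(\Z^4)$ is a root of unity of order at most $(\dim H)^3$.
\end{lemma}

\begin{proof}
Write $\Z^4 = \Z^3 \oplus \Z\gamma$. The genus three Heegaard splitting of the $3$-torus gives an isomorphism $Z \to Z'$ whose degree generates $H_3(\Z^3)$. The labels of both $Z$ and $Z'$ are bases of $\Z^3$. Any change of basis is realized by a diffeomorphism of the handlebody, which has degree $0$. So there is an automorphism $u$ of $Z$ such that $\gamma \times \deg u$ generates $H_4(\Z^4)$.

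Since $H_4(\Z^3) = 0$, the restriction of $A$ to $\Z^3$ admits a TQFT $F$. Set $U = F(u)$, which is an invertible operator on the $A$-module $J_A(Z)$. Let
\[
f = b_Z \circ (\id \otimes u), \qquad f' = \bigl(b_Z \circ (\id \otimes u^{-1})\bigr) \otimes \varepsilon_Y,
\]
where $Y$ is chosen so that $f \otimes f'$ is presented by a null link $L$ over $\Z^3$. Then $J_A(L) = F(f) \otimes F(f')$, with $F(f') \neq 0$. By Lemma~\ref{L:slide}, the pairing $F(f) = J_A(b_Z) \circ (\id \otimes U)$ is invariant under $A^\gamma$ up to the factor $z = o_A(\gamma \times \deg u)^{\pm 1}$. Since $J_A(b_Z)$ is invariant and non-degenerate, we get
\[
U a = z \, a U \quad \text{on } J_A(Z), \qquad a \in A^\gamma.
\]
If $x$ is an eigenvector of $U$ with eigenvalue $t$, then $A^\gamma x$ is non-zero by Lemma~\ref{L:integral}(a), and $U$ acts on it by $zt$. So multiplication by $z$ permutes the eigenvalues of $U$. These are non-zero, and there are at most $(\dim H)^3$ of them.
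\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:divisible}]
Write $G = V \oplus D$, where $V$ is a rational vector space and $D$ is a sum of Pr\"ufer groups. The reduced homology of $D$ is torsion, and is concentrated in odd degrees. By the K\"unneth formula, $H_2(G) = \bigwedge^2 V$ and $H_4(G) = \bigwedge^4 V$.

Let $N$ be the factorial of $(\dim H)^3$. By Lemma~\ref{L:torus} and by naturality, $o_A^N$ is trivial on all products $\gamma_1 \times \gamma_2 \times \gamma_3 \times \gamma_4$, and hence on $H_4(G)$. This group is divisible, so $o_A = 1$. The group $H_2(G)$ is divisible too, so all state spaces are even. We conclude by Theorem~\ref{T:main}.
\end{proof}

\subsection{Torus actions}

The next result applies, for instance, to every factorizable small quantum group, graded by its root lattice.

\begin{corollary}\label{C:torus}
Let $H$ be a factorizable ribbon Hopf algebra with a $\Z^n$-grading for which $R$ and $v$ have degree $0$. Set $G = (\Bbbk^\times)^n$ and $A = H \rtimes G$. Then there is an $A$-TQFT $F : \Cob^G \to \mods{A}$. In suitable bases, the Torelli group of $\varSigma_g$ acts on $\End(F(\varSigma_g,\vartheta))$ by matrices of Laurent polynomials in $\vartheta \in H^1(\varSigma_g;G)$. If $\Bbbk$ is uncountable, there is a class $\vartheta$ whose projective representation detects every element detected by some class.
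\end{corollary}

\begin{proof}
Existence follows from Theorem~\ref{T:divisible}. Let $X$ be $\varSigma_g$ with its tautological decoration by $H_1(\varSigma_g)$, and identify $X \otimes X^*$ with a standard object $Z$ as in Lemma~\ref{L:surfaces}(a). For $u$ in the Torelli group, $u \otimes (u^*)^{-1}$ extends over $M_Z \cong \varSigma_g \times [0,1]$, so it has degree $0$. By Proposition~\ref{P:surgery}(a), its tensor product with some $\varepsilon_Y$ is presented by a null tangle, which does not depend on $\vartheta$. Identifying each $A^\beta = H\beta$ with $H$, we see that Hennings' algorithm gives Laurent polynomials in $\vartheta$. Thus $u$ acts by a scalar for a Zariski closed set of classes. An irreducible variety over an uncountable field is not a countable union of proper closed subsets, which gives the last claim.
\end{proof}

\subsection{A non-trivial anomaly}

Let $\Bbbk = \C$, let $\ell$ be an odd prime, and let $\zeta$ be a primitive $\ell$th root of unity. Given $\omega \in H^2(G;\Z/\ell\Z)$, let $\tilde G$ be the corresponding central extension of $G$ by a cyclic group $\langle t \rangle$ of order $\ell$. Set $A = \C[\tilde G]$, so that $H = \C[\langle t \rangle]$. Let $e_x \in H$ be the primitive idempotents, with $t e_x = \zeta^x e_x$, and set
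\[
R = \sum_{x,y} \zeta^{xy} e_x \otimes e_y, \qquad v = \sum_x \zeta^{-x^2} e_x.
\]
Then $A$ is a factorizable ribbon Hopf $G$-algebra.

\begin{proposition}\label{P:anomalous}
We have $o_A(\xi) = \zeta^{-\frac14 \langle \omega \cup \omega,\xi \rangle}$, with the exponent computed modulo $\ell$. In particular, let $G = (\Z/\ell\Z)^4$ and $\omega = x_1 x_2 + x_3 x_4$, where the $x_i$ are the coordinate classes. Then no $A$-TQFT exists.
\end{proposition}

\begin{proof}
Let $(L,\varnothing,h)$ be a comparison of class $\xi$ in $M_Y$. Surgery on $L \subset S^3$ gives $S^3$, so the linking matrix $B$ of $L$ is unimodular. Lift the labels of $Y$ to $\tilde G$, and let $t^{m_i}$ be the resulting holonomy of the $i$th component of $L$. On the tensor product of these lifts, $J_A(L)$ takes the value
\[
\lambda(e_0)^{|L|} \sum_x \zeta^{x^{\mathsf T} B x + m^{\mathsf T} x} = \zeta^{-\frac14 m^{\mathsf T} B^{-1} m} \, \delta^{\sigma(L)}.
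\]
Here we have completed the square, and used that the value for $m = 0$ is the invariant of $S^3$ with signature defect $\sigma(L)$.

The lifted bundle extends over $\partial W_L$, which is the double of $M_Y$. The obstruction to extending it over $W_L$ is a class $\tilde m \in H^2(W_L,\partial W_L;\Z/\ell\Z)$. Its extension by zero to the closed manifold of the comparison is the pullback of $\pm\omega$. On the other hand, $W_L$ embeds into the closed $4$-manifold with intersection form $B$ defined by $L \subset S^3$. There, the extension by zero of $\tilde m$ takes the value $m_i$ on the $i$th handle. So $\langle \omega \cup \omega,\xi \rangle = \tilde m^2 = m^{\mathsf T} B^{-1} m$. In the example, $\omega \cup \omega = 2 x_1 x_2 x_3 x_4$ is non-zero on the $4$-torus.
\end{proof}

\subsection{A TQFT without a Hopf group-bialgebra}

Let $H$ be the Hopf algebra of complex functions on the additive group $\mathbb F_4$, and fix $s \in \mathbb F_4 \smallsetminus \mathbb F_2$. The bicharacter $r(x,y) = (-1)^{\mathrm{tr}(s x \bar y)}$ defines an R-matrix, with ribbon element $v(x) = r(x,x)$. For distinct non-zero $x$ and $y$ we have $r(x,y) = -r(y,x)$, so $H$ is factorizable. Multiplication by $s$ preserves $r$, and generates an action of $G = \Z/3\Z$. Set $A = H \rtimes G$.

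\begin{proposition}\label{P:new}
There are exactly three equivalence classes of $A$-TQFTs, and they take values in $\mods{A}$. However, $A$ is not the row $\bbH_0^\oplus$ of any factorizable ribbon Hopf $G$-bialgebra $\bbH$.
\end{proposition}

\begin{proof}
The first claim follows from $H_2(G) = H_4(G) = 0$ and $H_3(G) = \Z/3\Z$.

Suppose that $\bbH$ exists, and consider the algebras $B_\pm = \bbH_{\pm 1}^0$. They are the state spaces of tori with holonomies $(\pm 1,0)$, which are isomorphic to tori with holonomies $(0,\pm 1)$. So they are isomorphic, as $H$-modules, to non-neutral components of $A$. Since $1 - s^{\pm 1}$ is invertible, each weight $x \in \mathbb F_4$ occurs exactly once in them. Let $z_x \in B_+$ be a vector of weight $x$. The pairing $\lambda \circ \mu$ is an evaluation in $\Cob^G$, so its image is non-degenerate and invariant. This gives $z_x^2 \neq 0$.

Thus $B_+$ is a twisted group algebra, generated by two elements $z_x$ and $z_y$ that either commute or anticommute. If they anticommute, then $\uS(z_x)$ and $\uS(z_y)$ commute, because $\uS \circ \mu = \mu \circ (\uS \otimes \uS) \circ c$ and $r(x,y) = -r(y,x)$. So one of $B_+$ and $B_-$ is commutative. But $H$ acts on $\bbH_\alpha^0$ by $h \triangleright z = h_{(1,\alpha)} z S(h_{(2,-\alpha)})$, and this action is trivial when $\bbH_\alpha^0$ is commutative. This contradicts the presence of non-zero weights.
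\end{proof}

\end{document}
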